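\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{claim}{Claim}[lemma]

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wts}{\mathbf{w}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hub}{\mathrm{hub}}
\newcommand{\optw}{\mathsf{opt}^{\mathrm{wt}}_{\eps}}
\newcommand{\opts}{\mathsf{opt}^{\mathrm{sz}}_{\eps}}

\begin{document}

\title{Approximating Euclidean Spanners within Constant Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A \emph{$(1+\eps)$-spanner} of a finite set $P\subset\R^d$ is a graph on $P$ that joins every two points by a path of length at most $1+\eps$ times their Euclidean distance. Its \emph{size} is its number of edges, and its \emph{weight} is their total length. Let $\opts$ and $\optw$ be the minimum size and the minimum weight of a $(1+\eps)$-spanner of $P$.

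The known worst-case bounds approximate these quantities only within a factor of $\eps^{-\Theta(d)}$. The best previous bicriteria algorithm, due to Le, Solomon, Than, T\'oth, and Zhang (FOCS 2024), achieves size $O(\opts)$ and weight $O(\optw)$ with stretch $1+\eps\cdot 2^{O(\log^*(d/\eps))}$. It was open whether the losses in both stretch and cost can be independent of $\eps$.

We show that they can, and that the loss in either stretch or weight can be made arbitrarily small. Fix $\delta\in(0,1]$. For all sufficiently small $\eps$ and in every dimension, our first algorithm returns a spanner of stretch $1+O(\eps/\delta^3)$, weight at most $(1+\delta)\,\optw$, and size at most $27\,\opts$. For every $\eps>0$ and every fixed dimension, our second algorithm returns a spanner of stretch $1+(1+\delta)\eps$, whose size and weight are within a factor of $(d/\delta)^{O(d)}$ of $\opts$ and $\optw$. Both algorithms are deterministic and run in polynomial time.

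\tableofcontents
\clearpage

\section{Introduction}

Let $P$ be a set of $n$ points in $\R^d$, $d\ge2$. In a graph $H$ on $P$, an edge $pq$ has weight equal to the Euclidean distance $|pq|$. We write $\wts(H)$ for the total weight of $H$, and $\dist_H$ for its shortest-path metric. The graph has \emph{stretch} $1+\eps$, or is a \emph{$(1+\eps)$-spanner}, if $\dist_H(s,t)\le(1+\eps)|st|$ for all $s,t\in P$. Spanners of small size and weight are basic tools in network design, routing, and geometric approximation algorithms; see~\cite{NS07}.

\smallskip\noindent\textbf{Existential bounds.}
The greedy algorithm~\cite{ADD93} scans the pairs by increasing length, and joins a pair by an edge if the current graph has no sufficiently short path for it. For constant $d$, its output has $O(\eps^{1-d}n)$ edges, and its weight is $O(\eps^{-d}\log\eps^{-1})$ times that of a minimum spanning tree. Up to the logarithmic factor, both bounds are the best possible in the worst case~\cite{LS22}. A particular input, however, may have a much cheaper spanner.

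\smallskip\noindent\textbf{Approximation algorithms and hardness.}
Let $\opts$ and $\optw$ denote the minimum size and the minimum weight of a $(1+\eps)$-spanner of $P$. Computing either quantity is NP-hard in the plane~\cite{KK06,CC13}. A \emph{$(\kappa_1,\kappa_2)$-approximation} returns a spanner of stretch $1+\kappa_1\eps$, size at most $\kappa_2\,\opts$, and weight at most $\kappa_2\,\optw$.

Le, Solomon, Than, T\'oth, and Zhang~\cite{LSTTZ24} began the study of this problem. They proved that the greedy algorithm can miss both optima by a factor polynomial in $1/\eps$, even when it runs with stretch $1+\kappa_1\eps$ for an arbitrary constant $\kappa_1$. They also designed a $(2^{O(\log^*(d/\eps))},O(1))$-approximation, which to our knowledge is still the best result. It leaves the following question open, even for $d=2$.
\begin{quote}
\emph{Is there a polynomial-time $(\kappa_1,\kappa_2)$-approximation in which both $\kappa_1$ and $\kappa_2$ are independent of $\eps$?}
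\end{quote}

\subsection{Our Contribution}

We answer the question affirmatively in two ways. In the first theorem, no constant depends on the dimension.

\begin{theorem}\label{thm:one}
There are an absolute constant $c$ and an algorithm with the following property. Given a set $P$ of $n$ points in $\R^d$, $\delta\in(0,1]$, and $0<\eps\le\delta^3/c$, the algorithm returns, in time polynomial in $n$ and $d$, a spanner of stretch $1+c\eps/\delta^3$, weight at most $(1+\delta)\,\optw$, and size at most $27\,\opts$.
\end{theorem}

For $\delta=1$, this is an $(O(1),O(1))$-approximation. In fixed dimension, we can bring $\kappa_1$ arbitrarily close to $1$.

\begin{theorem}\label{thm:two}
For every fixed $d\ge2$ and $\delta\in(0,1]$, there is a polynomial-time algorithm that, given a finite set $P\subset\R^d$ and $\eps>0$, returns a spanner of stretch $1+(1+\delta)\eps$, weight at most $(d/\delta)^{O(d)}\,\optw$, and size at most $(d/\delta)^{O(d)}\,\opts$.
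\end{theorem}

Both algorithms are deterministic, and we describe them for a real RAM with square roots and rounding. We do not aim for near-linear running time. We also do not treat Steiner points, or a constant ratio with stretch exactly $1+\eps$.

\subsection{Related Work}

A \emph{shallow-light tree} preserves only the distances from one source. Le, Solomon, Than, T\'oth, and Zhang~\cite{LSTTZ25} gave bicriteria approximations for Euclidean shallow-light trees, with losses polylogarithmic in $1/\eps$ in both stretch and weight. Their geometric approach is our starting point. Instance-optimal spanners have also been studied in planar graphs~\cite{LSTTZ26} and in unweighted unit disk graphs~\cite{UDG26}.

Choosing one endpoint of a long spanner edge is an instance of the \emph{asymmetric $k$-center} problem. In general, that problem has approximation threshold $\Theta(\log^*n)$~\cite{PV98,CGH05}. The algorithm of Panigrahy and Vishwanathan~\cite{PV98} begins by selecting \emph{center-capturing} vertices, which can stand in for an unknown optimal center. Our Lemma~\ref{lem:capture} shows that in Euclidean space a substitute of this kind can always be found.

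\subsection{Technical Overview}

An $st$-path of weight at most $(1+\eps)L$, where $L=|st|$, is confined to an ellipsoid with foci $s$ and $t$. At distance $r$ from $s$, the ellipsoid has width about $\sqrt{\eps Lr}$. The key idea of~\cite{LSTTZ25} is to cut it at exponentially growing distances from $s$. At each such level, an arbitrary point of the cross-section may be used at an additive cost of $O(\eps L)$, so the points can be shared among many paths by means of hitting sets. Moreover, if part of the ellipsoid contains no input point, then the optimum must cross it with a long edge.

The logarithmic losses in~\cite{LSTTZ25} come from paying at every level. In a spanner, the portion of a path next to $s$ joins a shorter pair, which we may assume is already served. One level at each end therefore suffices. The difficulty is to choose that level consistently for all pairs that share an edge of the unknown optimum.

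In Sections~\ref{sec:tight} and~\ref{sec:one} we prove Theorem~\ref{thm:one}. We scan the pairs as the greedy algorithm does, but we repair an unserved pair with a carefully chosen edge. If there are suitable points near the middle of the ellipsoid, we connect two of them. This case distinction and the use of such helper edges follow~\cite{LSTTZ24}. Otherwise we find a pair whose ellipsoid is empty except near its ends. From each end we walk forward, as long as the steps shrink geometrically. The transversal drift of the walk is then a geometric series, and the walk ends at a substitute for the endpoint of an optimal edge. No optimal edge is replaced twice.

In Sections~\ref{sec:routes} and~\ref{sec:two} we prove Theorem~\ref{thm:two}. We subdivide the cross-sections into cells, which form a constant number of laminar families. Only a constant number of levels matter for each endpoint, so each pair has a constant number of candidate routes. If a pair forces a long optimal edge, a linear program selects its route, and Dilworth's theorem solves the resulting hitting set problem. The other pairs are repaired greedily and charged by bisecting their optimal paths.

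\section{Preliminaries}\label{sec:pre}

\paragraph{Slack and paraboloids.}
Fix a unit vector $u$. For a vector $v$, let
\[
X(v)=\langle v,u\rangle,\qquad v^\perp=v-X(v)u,\qquad \sigma(v)=\sigma_u(v)=|v|-X(v).
\]
We call $\sigma(v)$ the \emph{slack} of $v$, and write $\hat v=v/|v|$. The slack $\sigma(\pi)$ of a directed polygonal path $\pi$ is the sum of the slacks of its segments. Every $st$-path satisfies
\begin{equation}\label{eq:path}
\wts(\pi)=X(t-s)+\sigma(\pi).
\end{equation}
Replacing a portion of a path by a straight segment increases neither its weight nor its slack.

\begin{observation}\label{obs:slack}
For all vectors $v,w$, every unit vector $u'$, and every $\eta>0$:
\begin{enumerate}[(i)]\itemsep0pt
\item $0\le\sigma(v)\le2|v|$ and $\sigma(v+w)\le\sigma(v)+\sigma(w)$;
\item $|v^\perp|^2=\sigma(v)(2X(v)+\sigma(v))\le2\sigma(v)|v|$, so $\sigma(v)\le|v^\perp|^2/(2X(v))$ if $X(v)>0$;
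\item $\sigma(v)\le\eta$ if and only if $|v^\perp|^2\le\eta(2X(v)+\eta)$;
\item if $v\ne0$, then $\sigma(v)=\frac12|v|\,|\hat v-u|^2$ and $\sigma_{u'}(v)\le2\sigma_u(v)+|v|\,|u-u'|^2$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (i) is the triangle inequality, and (ii) follows from $|v^\perp|^2=|v|^2-X(v)^2$. The second condition in (iii) says that $|v|^2\le(X(v)+\eta)^2$, and it forces $X(v)+\eta>0$. For (iv), expand $|\hat v-u|^2$, and use $|\hat v-u'|^2\le2|\hat v-u|^2+2|u-u'|^2$.
\end{proof}

The \emph{detour} of a pair $(s,t)$ through a pair $(a,b)$ is $\Delta(s,t;a,b)=|sa|+|ab|+|bt|-|st|$. It is unchanged when both pairs are reversed, and the triangle inequality gives
\begin{equation}\label{eq:detour}
\Delta(s,t;a,b)\le\Delta(s,t;x,y)+\Delta(x,y;a,b).
\end{equation}

\paragraph{Small perturbations.}
Given $u$ and $\eta>0$, a vector $w$ is \emph{$h$-small} if $|X(w)|\le h$ and $|w^\perp|\le\sqrt{\eta h}$. The sum or difference of two $h$-small vectors is $4h$-small. By Observation~\ref{obs:slack}(ii), if $\sigma(v)\le k\eta$ with $k\ge1$, then $v$ is $2k|v|$-small.

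\begin{lemma}\label{lem:perturb}
Let $\zeta\le\frac1{10}$, and let $w$ be $h$-small with $h\le\zeta^2(|v|+\eta)$. Then $|w|\le2\zeta\max\{|v|,\eta\}$ and
\[
\sigma(v+w)\le\sigma(v)+4\zeta(\sigma(v)+\eta).
\]
\end{lemma}
\begin{proof}
Put $m=\max\{|v|,\eta\}$. Then $h\le2\zeta^2m$ and $|w|\le h+\sqrt{\eta h}\le2\zeta m$. If $m=\eta$, the claim follows from Observation~\ref{obs:slack}(i).

Otherwise, $v'=v+w$ has length at least $0.8|v|$, so $h/|v'|\le2.5\zeta^2$. Write $\sigma'=\sigma(v')$. The function $\sigma$ is convex, and its gradient at $v'$ is $\hat v'-u$. This vector has $X$-component $-\sigma'/|v'|$ and length $\sqrt{2\sigma'/|v'|}$. Hence
\[
\sigma'\le\sigma(v)+\frac{h\sigma'}{|v'|}+\sqrt{\frac{2\sigma'\eta h}{|v'|}}
\le\sigma(v)+2.5\zeta^2\sigma'+\zeta\sqrt{5\sigma'\eta}
\le\sigma(v)+2\zeta(\sigma'+\eta).
\]
It follows that $\sigma'+\eta\le(\sigma(v)+\eta)/(1-2\zeta)\le(1+4\zeta)(\sigma(v)+\eta)$.
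\end{proof}

\paragraph{Hitting products of laminar sets.}
A family of sets is \emph{laminar} if any two of its members are nested or disjoint. The next lemma is a standard consequence of Dilworth's theorem.

\begin{lemma}\label{lem:dilworth}
Let $\mathcal L,\mathcal L'$ be laminar families of nonempty subsets of $P$, and let $\mathcal R$ be a family of products $A\times B$ with $A\in\mathcal L$ and $B\in\mathcal L'$. In polynomial time, one can find a hitting set for $\mathcal R$ whose size equals that of some pairwise disjoint subfamily of $\mathcal R$.
\end{lemma}
\begin{proof}
Keep only the inclusion-minimal products. Order them by $A\times B\preceq A'\times B'$ if $A\subseteq A'$ and $B\supseteq B'$. By laminarity and minimality, two products intersect if and only if they are comparable. The products in a chain have a common element, obtained from the smallest first factor and the smallest second factor. By Dilworth's theorem~\cite{Dil50}, the minimum number of chains in a partition equals the maximum size of an antichain. An optimal partition can be computed by bipartite matching.
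\end{proof}

\section{Reduction to Tight Pairs}\label{sec:tight}

In this section and the next, let
\[
\beta=\delta/200,\qquad C=c_1/\beta^3,\qquad \eps\le1/C,
\]
where $c_1$ is a sufficiently large absolute constant. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute and do not depend on $c_1$.

A pair $(p,q)$ of distinct points of $P$ is \emph{tight} if every $z\in P$ with $|pz|+|zq|\le(1+50\eps)|pq|$ satisfies $\min\{|pz|,|zq|\}<\beta|pq|$.

\subsection{Localization for a Pair}

\begin{lemma}\label{lem:shrink}
Given $s,t\in P$ with $L=|st|>0$, one can compute in polynomial time $p,q\in P$ such that $\Delta(s,t;p,q)\le100\eps L/\beta$ and one of the following holds:
\begin{enumerate}[(a)]\itemsep0pt
\item $\beta^2L<|pq|\le\beta L$, and the segment $pq$ meets the bisecting hyperplane of $s$ and $t$;
\item $\beta L<|pq|\le L$, and $(p,q)$ is tight.
\end{enumerate}
\end{lemma}
\begin{proof}
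Start with $(p,q)=(s,t)$. While $|pq|>\beta L$ and $(p,q)$ is not tight, take a point $z$ that violates tightness. Replace $(p,q)$ by one of $(p,z)$ and $(z,q)$ whose segment meets the bisecting hyperplane.

Since $50\eps\le\beta/2$, each step multiplies $|pq|$ by a factor in $[\beta,1-\beta/2]$. By~\eqref{eq:detour}, it increases the detour by at most $50\eps|pq|$. These increments sum to at most $50\eps L\cdot2/\beta$. When the loop stops, (a) or (b) holds.
\end{proof}

\subsection{Capturing an Optimal Edge}

The edge $ab$ in the following lemma is computed without any knowledge of $G$.

\begin{lemma}\label{lem:capture}
Given a tight pair $(p,q)$ with $\ell=|pq|$, one can compute in polynomial time $a,b\in P$ with the following property. Every $(1+\eps)$-spanner $G$ of $P$ has an edge $xy$ such that $|ab|$ and $|xy|$ lie in $[(1-2\beta)\ell,(1+2\beta)\ell]$, and
\[
\Delta(p,q;x,y)\le50\eps\ell,\qquad \Delta(x,y;a,b)\le62\eps\ell.
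\]
\end{lemma}
\begin{proof}
Scale so that $\ell=1$, and let $u=q-p$ and $\eta=2\eps$. Let $P^-$ and $P^+$ be the sets of points of $P$ at distance less than $\beta$ from $p$ and from $q$, respectively.

We define a sequence in $P^-$, starting with $s_0=p$. A point $z\in P^-$ is a \emph{candidate} of $s_i$ if $\sigma(z-s_i)\le\eta$; in particular, $s_i$ is one. Let $s_{i+1}$ be a candidate of $s_i$ that maximizes $X$. Put $r_i=X(s_{i+1}-s_i)\ge0$ and $\rho_i=2r_i+\eta$. By Observation~\ref{obs:slack}(iii), every candidate $z$ of $s_i$ satisfies
\begin{equation}\label{eq:cand}
|(z-s_i)^\perp|\le\sqrt{\eta\rho_i}.
\end{equation}
Let $k$ be the first index with $\rho_{k+1}\ge\rho_k/2$. Any index with $r_i=0$ satisfies this inequality, so $k<n$. Set $s^*=s_k$ and $a=s_{k+2}$.

\begin{claim}\label{cl:walk}
We have $\sigma(s^*-p)\le12\eta$, and $\sigma(a-z)\le15\eta$ for every candidate $z$ of $s^*$.
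\end{claim}
\begin{proof}
The first assertion is trivial if $k=0$. Otherwise $X(s^*-p)\ge r_0$, and $\rho_i\le2^{-i}\rho_0$ for $i\le k$. By~\eqref{eq:cand},
\[
|(s^*-p)^\perp|^2\le\Big(\sum_{i\ge0}2^{-i/2}\Big)^2\eta\rho_0\le12\eta\,\big(2X(s^*-p)+\eta\big).
\]
For a candidate $z$ of $s_k$, we have $X(z)\le X(s_{k+1})$, and so $X(a-z)\ge r_{k+1}$. Applying~\eqref{eq:cand} along $z,s_k,s_{k+1},s_{k+2}$ gives
\[
|(a-z)^\perp|^2\le\big(2\sqrt{\eta\rho_k}+\sqrt{\eta\rho_{k+1}}\big)^2\le15\eta\rho_{k+1}\le15\eta\,\big(2X(a-z)+\eta\big).
\]
Both assertions now follow from Observation~\ref{obs:slack}(iii).
\end{proof}

The same construction from $q$, with direction $-u$, gives $t^*,b\in P^+$. They satisfy $\sigma(q-t^*)\le12\eta$, and $\sigma(z-b)\le15\eta$ for every $z\in P^+$ with $\sigma(t^*-z)\le\eta$.

By subadditivity, $\sigma(a-p)\le14\eta$ and $\sigma(q-b)\le14\eta$. By Observation~\ref{obs:slack}(ii), each of $s^*,t^*,a,b$ is therefore within distance $\sqrt{28\eta\beta}$ of the line $pq$. Using the same observation again,
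\[
\max\{\sigma(t^*-s^*),\ \sigma(b-a)\}\le\frac{112\eta\beta}{2(1-2\beta)}\le\frac{\eta}{3}.
\]
Let $\pi$ be a shortest $s^*t^*$-path in $G$. By~\eqref{eq:path}, its slack is at most $\eps|s^*t^*|+\sigma(t^*-s^*)\le\eta$. Every vertex $z$ of $\pi$ thus satisfies
\[
|pz|+|zq|-1=\sigma(z-p)+\sigma(q-z)\le25\eta=50\eps.
\]
By tightness, all vertices of $\pi$ lie in $P^-\cup P^+$. Hence $\pi$ has an edge from some $x\in P^-$ to some $y\in P^+$, and the bounds on $|ab|$ and $|xy|$ follow. We have
\[
\Delta(p,q;x,y)\le\sigma(s^*-p)+\sigma(\pi)+\sigma(q-t^*)\le50\eps.
\]
Finally, $x$ is a candidate of $s^*$ and $\sigma(t^*-y)\le\eta$, so
\[
\Delta(x,y;a,b)\le\sigma(a-x)+\sigma(b-a)+\sigma(y-b)\le31\eta=62\eps.\qedhere
\]
\end{proof}

\section{Spanners in Arbitrary Dimension}\label{sec:one}

We now prove Theorem~\ref{thm:one}.

\paragraph{Spanner construction.}
Start with the empty graph $H$ on $P$, and scan the pairs $(s,t)$ by nondecreasing length. A pair is \emph{served} if $\dist_H(s,t)\le(1+C\eps)|st|$. If the current pair is not served, compute $(p,q)$ by Lemma~\ref{lem:shrink}. In case (a), add the edge $pq$; this is a \emph{central repair}. In case (b), add the edge $ab$ given by Lemma~\ref{lem:capture}; this is a \emph{tight repair}.

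\paragraph{Stretch analysis.}
A pair is served as soon as a nearly straight path for it runs partly along edges of $H$.

\begin{lemma}\label{lem:serve}
Let $L=|st|$, and suppose that all pairs shorter than $L$ are served. Let $\pi$ be an $st$-path with vertices in $P$ and weight at most $(1+K\eps)L$. Suppose that the segments of $\pi$ that are edges of $H$ have total weight at least $\theta L$, where $\theta>0$ and $C\theta\ge2K$. Then $(s,t)$ is served.
\end{lemma}
\begin{proof}
Since $K\eps\le K/C\le\theta/2$, the other segments have total weight at most $(1+K\eps-\theta)L<L$. Each of them joins a served pair. Using $C\eps\le1$, we obtain
\[
\dist_H(s,t)\le(1+K\eps)L+C\eps(1+K\eps-\theta)L\le(1+C\eps)L+(2K-C\theta)\eps L.\qedhere
\]
\end{proof}

We always apply this lemma with $K=O(1/\beta)$ and $\theta=\Omega(\beta^2)$, so $C\theta\ge2K$ holds when $c_1$ is large enough.

The edge added by a repair of $(s,t)$ has length at least $\beta^2L$ and detour $O(\eps L/\beta)$. For a tight repair, this follows from~\eqref{eq:detour} and Lemma~\ref{lem:capture}, with $G$ the complete graph. By induction and Lemma~\ref{lem:serve}, every pair is served once it has been scanned. The output therefore has stretch $1+C\eps$.

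\paragraph{Weight analysis.}
Fix an arbitrary $(1+\eps)$-spanner $G$ of $P$. We bound the two kinds of repairs separately.

\begin{lemma}\label{lem:tightcost}
The tight repairs add at most $|E(G)|$ edges, of total weight at most $(1+5\beta)\wts(G)$.
\end{lemma}

\begin{lemma}\label{lem:centralcost}
The central repairs add at most $26|E(G)|$ edges, of total weight at most $25\beta\,\wts(G)$.
\end{lemma}

Since $30\beta\le\delta$, the two lemmas give $|E(H)|\le27|E(G)|$ and $\wts(H)\le(1+\delta)\wts(G)$. Taking $G$ to be first a sparsest and then a lightest spanner yields the bounds in Theorem~\ref{thm:one}. It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:tightcost}]
Charge each tight repair to the edge $xy$ given by Lemma~\ref{lem:capture}. The added edge has weight at most $\frac{1+2\beta}{1-2\beta}|xy|\le(1+5\beta)|xy|$. It suffices to show that no edge is charged twice.

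Suppose that the repair of $(s,t)$, with $L=|st|$ and tight pair $(p,q)$, charges $xy$. Suppose that an earlier repair also charged $xy$, and added $a'b'$. The lengths of $pq$, $xy$, $a'b'$, and the earlier tight pair all agree within a factor of $2$. With a suitable orientation of $a'b'$, inequality~\eqref{eq:detour} gives
\[
\Delta(s,t;a',b')\le\Delta(s,t;p,q)+\Delta(p,q;x,y)+\Delta(x,y;a',b')=O(\eps L/\beta).
\]
Also $|a'b'|\ge\beta L/2$. By Lemma~\ref{lem:serve}, $(s,t)$ was served before its repair, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:centralcost}]
We regard the edges of $G$ as disjoint copies of segments, so that a point of $G$ remembers its edge. Consider a central repair of $(s,t)$. Let $L=|st|$, let $u$ be the direction of $t-s$, and put the origin at $s$. Let $\pi$ be a shortest $st$-path in $G$, so that $\sigma(\pi)\le\eps L$.

An edge $e$ of $\pi$ is \emph{aligned} if $\sigma(e)\le100\eps|e|$. (Bhore and T\'oth~\cite{BT22} use the same notion for lower bounds.) The other edges have total weight at most $L/100$. For each $\xi\in[0.45L,0.55L]$, take the first point of $\pi$ with $X=\xi$. Let $Z$ consist of those points that lie on aligned edges. Then $X$ is injective on $Z$, and $X(Z)$ has measure at least $0.09L$. A point of $Z$ is \emph{stale} if it belongs to the corresponding set of an earlier central repair, and \emph{fresh} otherwise.

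\begin{claim}\label{cl:fresh}
The fresh points have total length at least $L/25$.
\end{claim}
\begin{proof}
Suppose not. Then the $X$-coordinates of the stale points have measure more than $L/20$.

For a stale point $z$, choose an earlier repair that witnesses this. Let $L_z\le L$ be the length of its pair, $u_z$ its direction, and $p_zq_z\in E(H)$ its edge. After reversing that pair if necessary, both paths traverse the edge containing $z$ in the same direction. This edge is aligned for both paths, so Observation~\ref{obs:slack}(iv) gives $|u-u_z|=O(\sqrt\eps)$.

By Lemma~\ref{lem:shrink} and Observation~\ref{obs:slack}(ii), the points $z,p_z,q_z$ lie within distance $O(\sqrt{\eps/\beta})L_z$ of the line through the earlier pair. Along that line, $p_z$ and $q_z$ are within distance $(0.05+\beta)L_z$ of $z$. Passing from $u_z$ to $u$, we obtain
\begin{equation}\label{eq:stale}
\begin{gathered}
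|zp_z|,\ |zq_z|\le L_z/10,\qquad
|(p_z-z)^\perp|,\ |(q_z-z)^\perp|=O(\sqrt{\eps/\beta})\,L_z,\\
\sigma(q_z-p_z)=O(\eps L_z/\beta).
\end{gathered}
\end{equation}

Consider the intervals $[X(z)-L_z/5,\,X(z)+L_z/5]\subset[0,L]$ for stale $z$. Greedily select a maximal disjoint subfamily, longest first. The selected intervals, doubled about their centers, cover all stale coordinates. Let $z_1,\dots,z_k$ be the selected points, sorted by $X$, and write $L_i,p_i,q_i$ for their data. Then
\[
L/16\le\sum_{i=1}^kL_i\le5L/2.
\]
Put $z_0=q_0=s$, $z_{k+1}=p_{k+1}=t$, and $L_0=L_{k+1}=0$. By the definition of $Z$, the points $z_i$ occur along $\pi$ in this order. Hence $\sum_{i=0}^k\sigma(z_{i+1}-z_i)\le\eps L$.

Fix $i\in\{0,\dots,k\}$, let $v=z_{i+1}-z_i$, and write $p_{i+1}-q_i=v+w$. The selected intervals are disjoint, so $X(v)\ge(L_i+L_{i+1})/5$. By~\eqref{eq:stale}, $|w|\le X(v)/2$ and $|w^\perp|^2=O(\eps/\beta)X(v)^2$. If $\sigma(v)>X(v)$, then $\sigma(v+w)\le\sigma(v)+2|w|\le2\sigma(v)$. Otherwise $|v^\perp|^2\le3\sigma(v)X(v)$, and
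\[
\sigma(v+w)\le\frac{2|v^\perp|^2+2|w^\perp|^2}{X(v)}\le6\sigma(v)+O(\eps/\beta)X(v).
\]
Sum over $i$, and add the last bound in~\eqref{eq:stale}. This shows that the path $(s,p_1,q_1,\dots,p_k,q_k,t)$ has slack $O(\eps L/\beta)$. Its segments $p_iq_i$ are edges of $H$, of total weight at least $\beta^2L/16$. By Lemma~\ref{lem:serve}, $(s,t)$ was already served, a contradiction.
\end{proof}

The fresh sets of different repairs are disjoint, and a central repair adds weight at most $\beta L$. This proves the weight bound.

For the size bound, spread one unit of mass uniformly over each edge of $G$. The edges of $\pi$ have length at most $(1+\eps)L\le1.04L$. By Claim~\ref{cl:fresh}, the fresh set of each repair has mass at least $1/26$.
\end{proof}

\paragraph{Running time.}
Each of the $\binom n2$ pairs needs one shortest-path computation and at most one application of each of Lemmas~\ref{lem:shrink} and~\ref{lem:capture}. The loop in Lemma~\ref{lem:shrink} visits each pair at most once. The total time is polynomial in $n$ and $d$, which completes the proof of Theorem~\ref{thm:one}.

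\section{Reduction to a Constant Number of Routes}\label{sec:routes}

We turn to Theorem~\ref{thm:two}. Let $\gamma=c_0\delta$, where $c_0>0$ is a sufficiently small absolute constant. The constants in $O(\cdot)$ are absolute and do not depend on $c_0$. The symbol $\Gamma$ stands for a bound of the form $(d/\delta)^{O(d)}$, which may depend on $c_0$ and may change from one occurrence to the next.

For $0<\eps'\le\frac12$, the greedy $(1+\eps')$-spanner in $\R^d$ has at most $(1/\eps')^{O(d)}n$ edges~\cite{NS07}, and its weight is at most $(1/\eps')^{O(d)}$ times that of a minimum spanning tree~\cite{BLW19}. Taking $\eps'=\gamma^{10}$ proves Theorem~\ref{thm:two} for $\eps>\gamma^{10}$. From now on, assume that $\eps\le\gamma^{10}$.

\subsection{Frames, Cells, and Hubs}

\paragraph{Frames.}
Orient each pair of points arbitrarily. Among the unit directions of the pairs, choose a maximal set $U$ with mutual distances greater than $\gamma\sqrt\eps$. Assign to each pair $(s,t)$ a \emph{frame} $(\Lambda,u)$. Here $\Lambda$ is the power of $2$ with $\Lambda\le|st|<2\Lambda$, and $u\in U$ is within distance $\gamma\sqrt\eps$ of the direction of $t-s$. Within a frame, we use the notation of Section~\ref{sec:pre} with this $u$ and with $\eta=\eps\Lambda$.

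\paragraph{Cells.}
We use the well-known one-third shift of dyadic intervals. For $j\in\{0,1\}$, the intervals
\[
2^{-k}\big([i,i+1)+j(-1)^k/3\big),\qquad i,k\in\mathbb Z,
\]
form a laminar system. For a fixed $k$, the endpoints of the two systems are at least $2^{-k}/3$ apart. Two reals at distance less than $2^{-k}/3$ therefore share an interval of length $2^{-k}$ in at least one system.

Fix orthonormal coordinates whose first axis is $u$. Choose one of the two systems on each axis. Scale it by $\Lambda$ on the first axis, and by $\sqrt{\eta\Lambda/d}$ on the others. The $2^d$ choices are called \emph{grids}. For $h=4^{-k}\Lambda$, a \emph{cell of level $h$} is a product of intervals of the grid, of length $h$ on the first axis and $\sqrt{\eta h/d}$ on the others. Cells have the following properties.
\begin{itemize}\itemsep0pt
\item The cells of one grid form a laminar family.
\item Two points in a cell of level $h$ differ by an $h$-small vector.
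\item If two points differ by an $h'$-small vector and $h>9dh'$ is a level, then in some grid they share a cell at every level $\ge h$.
\end{itemize}

\paragraph{Hubs.}
Let $h_0$ be the largest level with $h_0\le\gamma^8\Lambda$. In the first grid, choose one point of $P$ from each cell of level $h_0$ that meets $P$. These points are the \emph{hubs}, and $\hub(p)$ is the hub in the cell of $p$. For $p\in P$, let $T(p)$ be the set of hubs $z$ with
\[
|X(z-\hub(p))|\le20\Lambda\qquad\text{and}\qquad|(z-\hub(p))^\perp|\le\sqrt\eps\,\Lambda/\gamma^2.
\]
The set $T(p)$ depends only on $\hub(p)$. It has at most $\Gamma$ points and diameter at most $50\Lambda$. Moreover, for $q\in P$,
\begin{equation}\label{eq:T}
|X(q-p)|\le19\Lambda\ \text{ and }\ |(q-p)^\perp|\le\sqrt\eps\,\Lambda/(2\gamma^2)\quad\Longrightarrow\quad\hub(q)\in T(p).
\end{equation}

\begin{observation}\label{obs:frame}
Let $(s,t)$ have frame $(\Lambda,u)$, and let $\pi$ be an $st$-path with vertices in $P$ and weight at most $(1+\eps)|st|$. Then $\wts(\pi)\le3\Lambda$, $\sigma(\pi)\le3\eta$, and $\hub(v')\in T(v)$ for all vertices $v,v'$ of $\pi$.
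\end{observation}
\begin{proof}
Observation~\ref{obs:slack}(iv) gives $\sigma(t-s)\le\gamma^2\eta$. Hence $\sigma(\pi)\le\eps|st|+\gamma^2\eta\le3\eta$. By Observation~\ref{obs:slack}(ii), $|(v'-v)^\perp|\le\sqrt{18\eps}\,\Lambda$, and~\eqref{eq:T} applies.
\end{proof}

\subsection{Choosing a Level at an Endpoint}

An optimal path from $s$ may start its first long edge at a point $x$, at any one of many distance scales from $s$. The next lemma reduces these possibilities to a constant number, provided that $x$ may be replaced by one of a few proxies. The proxies do not depend on $s$.

\begin{lemma}\label{lem:ends}
In each frame, one can compute for all $s,x\in P$ a family $\mathcal A(s)$ of at most $\Gamma$ nonempty sets and a set $N(x)\subseteq P$ of at most $\Gamma$ points, with the following properties. Each member of $\mathcal A(s)$ is the intersection of $P$ with a cell. If $|sx|\le\gamma^3\Lambda$ and $\sigma(x-s)\le3\eta$, then some $A\in\mathcal A(s)$ meets $N(x)$ and satisfies
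\[
|sa|\le2\gamma^3\Lambda\quad\text{and}\quad\sigma(a-s)\le\sigma(x-s)+21\gamma\eta\qquad\text{for all }a\in A.
\]
\end{lemma}
\begin{proof}
A \emph{budget} is a multiple $\mu$ of $\gamma\eta$ with $0<\mu\le4\eta$. Fix a grid and a budget $\mu$. A \emph{link} is a pair $(p,a)\in P^2$ with $|pa|\le\gamma^3\Lambda$ and $\sigma(a-p)\le\mu$; we allow $p=a$. Its \emph{level} is the largest level $h$ with $4h\le\gamma^2(|pa|+\eta)$, so that $|pa|<16h/\gamma^2$. Its \emph{target} is the set of points of $P$ in the level-$h$ cell of $a$. The link is \emph{available} at $s$ if $s$ lies in the level-$h$ cell of $p$.

If the link is available at $s$ and $a'$ is in its target, then $a'-s$ differs from $a-p$ by a $4h$-small vector. Lemma~\ref{lem:perturb}, with $\zeta=\gamma$, gives
\begin{equation}\label{eq:target}
|sa'|\le2\gamma^3\Lambda\qquad\text{and}\qquad\sigma(a'-s)\le\mu+20\gamma\eta.
\end{equation}

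Let $h(s)$ be the highest level of a link available at $s$; it exists because $(s,s)$ is a link. Let $M$ be the least power of $4$ greater than $864d/\gamma^2$. For every grid and every budget, do the following.
\begin{itemize}\itemsep0pt
\item Put into $\mathcal A(s)$ the targets of all links available at $s$ whose level is at least $h(s)/M$.
\item Put into $N(x)$ the point $x$, and the second point of one link of level $h(x)$ available at $x$.
\end{itemize}
If a link $(p,a)$ of level $h$ is available at $s$, then $a-s$ is $O(h/\gamma^2)$-small. Each level thus contributes at most $\Gamma$ targets. There are $O(\log M)$ levels, $2^d$ grids, and at most $4/\gamma$ budgets, so the size bounds follow.

Now let $s$ and $x$ be as in the statement, and take the least budget $\mu\ge\sigma(x-s)$. Then $(s,x)$ is a link, of some level $h$, and $x-s$ is $(96h/\gamma^2)$-small. Choose a grid in which $s$ and $x$ share a cell at every level $\ge Mh$.

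If $h(s)\le Mh$, then the target of $(s,x)$ is in $\mathcal A(s)$, and it contains $x$. Suppose that $h(s)>Mh$. At levels $\ge Mh$, the same links are available at $s$ and at $x$. Hence $h(x)=h(s)$, and the link chosen for $N(x)$ is available at $s$. Its target is in $\mathcal A(s)$ and meets $N(x)$. In both cases, \eqref{eq:target} gives the required bounds.
\end{proof}

Applying the lemma with direction $-u$ and the same grids gives families $\mathcal B(t)$ and sets $N'(y)$. They have the symmetric properties for $\sigma(t-y)$ and $\sigma(t-b)$.

\subsection{Routes}

Let $(s,t)$ have frame $(\Lambda,u)$. We identify a hub with the singleton that contains it. Consider a sequence $(Z_1,\dots,Z_m)$ with $m\in\{2,3\}$. Each $Z_i$ is a hub in $T(s)$, except that $Z_1$ may instead belong to $\mathcal A(s)$ and $Z_m$ may instead belong to $\mathcal B(t)$. The sequence is a \emph{route} for $(s,t)$ if, for \emph{every} choice of points $z_i\in Z_i$,
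\begin{equation}\label{eq:route}
|sz_1|,\ |z_mt|\le2\gamma\Lambda\qquad\text{and}\qquad
\wts\big((s,z_1,\dots,z_m,t)\big)\le\big(1+(1+\delta/2)\eps\big)|st|.
\end{equation}
The sets $Z_i\times Z_{i+1}$ are the \emph{products} of the route. A pair has at most $\Gamma$ routes, and they can be listed in polynomial time. The pair is \emph{easy} if it has a route consisting of two hubs in $T(s)$, and \emph{hard} otherwise.

Fix a $(1+\eps)$-spanner $G$ for the rest of the paper. An oriented edge $xy$ of $G$ is \emph{relevant} to a frame if $\gamma\Lambda/2\le|xy|\le3\Lambda$ and $\sigma(y-x)\le3\eta$. For such an edge, put
\[
S(xy)=\big(N(x)\cup T(x)\big)\times\big(N'(y)\cup T(x)\big).
\]
This set has at most $\Gamma$ elements.

\begin{observation}\label{obs:relevant}
Each oriented edge of $G$ is relevant to at most $\Gamma$ frames.
\end{observation}
\begin{proof}
There are $O(\log\gamma^{-1})$ possible values of $\Lambda$. By Observation~\ref{obs:slack}(iv), $u$ is within distance $\sqrt{12\eps/\gamma}$ of the direction of the edge. Since $U$ is $\gamma\sqrt\eps$-separated, a volume argument bounds the number of choices for $u$.
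\end{proof}

\begin{lemma}\label{lem:route}
Every hard pair has a route such that each of its products meets $S(e)$ for some edge $e$ relevant to the frame of the pair.
\end{lemma}
\begin{proof}
Let $\pi$ be a shortest $st$-path in $G$ for a hard pair $(s,t)$. By Observation~\ref{obs:frame}, the distance between two vertices along $\pi$ exceeds their Euclidean distance by at most $3\eta$.

The end $s$ is \emph{gradual} if some vertex $x$ of $\pi$ is at a distance in $(\gamma^3\Lambda,\gamma\Lambda]$ from $s$ along $\pi$. In that case, let the first set of the route be $\hub(x)$. Otherwise the end is \emph{abrupt}. Then let $x$ be the last vertex within distance $\gamma^3\Lambda$ of $s$ along $\pi$, and let $x'$ be its successor. The edge $xx'$ is relevant. Let the first set be the member $A\in\mathcal A(s)$ given by Lemma~\ref{lem:ends}.

Define $y$ symmetrically at the end $t$. The last set is $\hub(y)$ if that end is gradual. If it is abrupt, the last set is a member $B\in\mathcal B(t)$, and the last long edge $y'y$, where $y'$ is the predecessor of $y$, is relevant. If both ends are abrupt and $x'\ne y$, insert $\hub(x')$ as a middle set. All these hubs lie in $T(s)$, by Observation~\ref{obs:frame}.

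We verify~\eqref{eq:route}. Its first part is immediate. For the second, start from the path $(s,x,y,t)$, or from $(s,x,x',y,t)$ if there is a middle set. It has weight at most $(1+\eps)|st|$ and slack at most $3\eta$. Move its inner vertices to arbitrary points of the corresponding sets.
\begin{itemize}
\item The slack of the first segment grows by $O(\gamma)\eta$. For an abrupt end, this is Lemma~\ref{lem:ends}. For a gradual end, it follows from Lemma~\ref{lem:perturb}, since $|sx|\ge\gamma^3\Lambda/2$ and the displacement is $h_0$-small. The last segment is symmetric.
\item Each other segment has length at least $\gamma\Lambda/2$; for $x'y$, this holds because the corresponding subpath contains $y'y$. Its endpoints move by $O(\gamma^3\Lambda)$-small vectors. Indeed, for $a\in A$, both $a-s$ and $x-s$ have length at most $2\gamma^3\Lambda$ and slack at most $4\eta$. Lemma~\ref{lem:perturb}, with $\zeta=O(\gamma)$, bounds the growth of the slack by $O(\gamma)\eta$.
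\end{itemize}
By~\eqref{eq:path}, the weight grows by $O(\gamma)\eta\le\delta\eps|st|/2$. The sequence is therefore a route.

As the pair is hard, at least one end is abrupt. A product of the form $A\times\{\text{hub}\}$ meets $S(xx')$, and a product of the form $\{\text{hub}\}\times B$ meets $S(y'y)$, again by Observation~\ref{obs:frame}. The product $A\times B$ occurs only when $x'=y$, and then it meets $S(xy)$.
\end{proof}

\section{Spanners with Nearly Exact Stretch}\label{sec:two}

\paragraph{Spanner construction.}
The first phase handles the hard pairs, one frame at a time. Solve the following linear program. It has a variable $\phi_{ab}\ge0$ for each $(a,b)\in P^2$, and a variable $\psi_R\ge0$ for each route $R$ of each hard pair of the frame.
\begin{align*}
\text{minimize}\quad&\textstyle\sum_{(a,b)}\phi_{ab}\\
\text{subject to}\quad&\textstyle\sum_{R\text{ a route of }(s,t)}\psi_R\ge1&&\text{for each hard pair }(s,t),\\
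&\textstyle\sum_{(a,b)\in\Pi}\phi_{ab}\ge\psi_R&&\text{for each route $R$ and each product $\Pi$ of $R$.}
\end{align*}
For each hard pair, select a route that maximizes $\psi_R$. Each factor of a product is a singleton or the intersection of $P$ with a cell. The selected products can therefore be divided into at most $4^d$ groups, each of the form required in Lemma~\ref{lem:dilworth}. Compute a hitting set for each group by that lemma, and add its elements to $H$ as edges, omitting loops.

The second phase scans all pairs by nondecreasing length. A pair is now \emph{served} if $\dist_H(s,t)\le(1+(1+\delta)\eps)|st|$. If the current pair $(s,t)$ is easy and not served, we \emph{repair} it by adding all edges between the hubs in $T(s)$, taken in the frame of $(s,t)$.

\paragraph{Stretch analysis.}
Suppose that all pairs shorter than $(s,t)$ are served, and that $H$ hits every product of some route of $(s,t)$. A middle set is a singleton, so the hitting edges form a path $(z_1,\dots,z_m)$. The pairs $(s,z_1)$ and $(z_m,t)$ have stretch at most $1+2\eps$. By~\eqref{eq:route},
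\begin{equation}\label{eq:served}
\dist_H(s,t)\le\big(1+(1+\delta/2)\eps\big)|st|+8\gamma\eps\Lambda\le\big(1+(1+\delta)\eps\big)|st|.
\end{equation}
Every hard pair has such a route after the first phase, and every repaired pair has one after its repair. By induction, all pairs are served.

\paragraph{Weight analysis.}
The following two lemmas give the size and weight bounds in Theorem~\ref{thm:two}, since $G$ is an arbitrary $(1+\eps)$-spanner.

\begin{lemma}\label{lem:phase1}
The first phase adds at most $\Gamma|E(G)|$ edges, of total weight at most $\Gamma\,\wts(G)$.
\end{lemma}

\begin{lemma}\label{lem:phase2}
The second phase adds at most $\Gamma|E(G)|$ edges, of total weight at most $\Gamma\,\wts(G)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:phase1}]
Consider a frame with $m$ relevant edges. Set $\phi=1$ on the union of the sets $S(e)$, and $\psi=1$ on the routes given by Lemma~\ref{lem:route}. This is a feasible solution, so the optimum of the linear program is at most $\Gamma m$.

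In an optimal solution, every selected route has $\psi_R\ge1/\Gamma$, so each of its products has $\phi$-mass at least $1/\Gamma$. A disjoint family of selected products thus has at most $\Gamma m$ members. By Lemma~\ref{lem:dilworth}, the frame contributes at most $\Gamma m$ edges.

Each of these edges has weight at most $3\Lambda$ by~\eqref{eq:route}, while each relevant edge has weight at least $\gamma\Lambda/2$. Summing over the frames and using Observation~\ref{obs:relevant} proves both bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase2}]
A repair in a frame $(\Lambda,u)$ adds at most $\Gamma$ edges, each of weight at most $50\Lambda$. It suffices to show that there are at most $\Gamma|E(G)|$ repairs, and that their scales $\Lambda$ sum to at most $\Gamma\,\wts(G)$. For a repaired pair $(s,t)$, let $L=|st|$, and let $\pi$ be a shortest $st$-path in $G$.

\medskip\noindent\emph{Paths with a long edge.}
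Suppose that $\pi$ has an edge $xy$ with $|xy|>\gamma\,\wts(\pi)$, and charge the repair to this edge. By Observation~\ref{obs:frame}, the edge is relevant to the frame, and $\hub(s)\in T(x)$. Two repairs in one frame have different values of $\hub(s)$. Otherwise they would have the same set $T(s)$, and the later pair would already be served by~\eqref{eq:served}. By Observation~\ref{obs:relevant}, each edge is charged at most $\Gamma$ times, and each time $\Lambda\le|xy|/\gamma$.

\medskip\noindent\emph{Paths with only short edges.}
Now suppose that every edge of $\pi$ has weight at most $\gamma\,\wts(\pi)$. Let $H$ be the graph just before the repair. We classify a subpath $W$ of $\pi$, with endpoints $p$ and $q$, by the first of the following conditions that it satisfies, if any.
\begin{itemize}\itemsep0pt
\item $W$ is \emph{cheap} if $\dist_H(p,q)\le(1+\delta\eps/4)\,\wts(W)$.
\item $W$ is \emph{winding} if $\sigma(W)>\eps\,\wts(W)/\gamma$.
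\item $W$ is \emph{coarse} if it has an edge of weight more than $\gamma\,\wts(W)$.
\end{itemize}
Starting from $\pi$, recursively split every subpath that satisfies none of the conditions. We split at a vertex, so that each part has between one third and two thirds of the weight. This is possible because the subpath has only short edges. The path $\pi$ itself is split: it is not cheap because $(s,t)$ is not served, and it is not winding by Observation~\ref{obs:frame}.

The leaves of the recursion partition $\pi$. Each has weight less than $L$, so its endpoints have stretch at most $1+2\eps$ in $H$. Since $\sigma(\pi)\le3\eta$, the winding leaves have total weight at most $3\gamma\Lambda$. Let $\omega$ be the total weight of the coarse leaves. Then
\[
\big(1+(1+\delta)\eps\big)L<\dist_H(s,t)\le(1+\delta\eps/4)(1+\eps)L+2\eps(3\gamma\Lambda+\omega).
\]
This gives $\omega\ge\delta L/4-3\gamma L\ge\gamma L$.

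In each coarse leaf $W$, \emph{mark} one edge $f$ with $|f|>\gamma\,\wts(W)$, oriented along $\pi$. The repair marks at least one edge, and its marked edges have total weight at least $\gamma^2\Lambda$. The following claim therefore completes the proof.

\begin{claim}\label{cl:mark}
No oriented edge of $G$ is marked by two repairs.
\end{claim}
\begin{proof}
Suppose that $f$ is marked in the leaf $W$ by the current repair. Suppose that it was also marked by an earlier repair, with pair $(s_0,t_0)$, path $\pi_0$, and frame $(\Lambda_0,u_0)$. Put $\eta_0=\eps\Lambda_0$. We find a cheap ancestor of $W$, which is impossible since cheap subpaths are not split.

Since $W$ is not winding, $\sigma_u(f)\le\eps|f|/\gamma^2$. The same bound holds for $u_0$. By Observation~\ref{obs:slack}(iv), $|u-u_0|^2\le8\eps/\gamma^2$.

We have $|f|\le\gamma\,\wts(\pi_0)\le3\gamma\Lambda_0$, so the parent of $W$ has weight at most $3|f|/\gamma\le9\Lambda_0$. Also $\wts(\pi)\ge L\ge\Lambda_0$. Weights grow by a factor of at most $3$ from child to parent. Hence $W$ has a proper ancestor $W'$ with
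\[
\Lambda_0\le\wts(W')\le9\Lambda_0.
\]
As $W'$ was split, it satisfies none of the three conditions. By Observation~\ref{obs:slack}(iv),
\[
\sigma_{u_0}(W')\le(2/\gamma+8/\gamma^2)\,\eps\,\wts(W')\le81\eta_0/\gamma^2.
\]

We now work in the earlier frame. The paths $W'$ and $\pi_0$ share the edge $f$. By Observation~\ref{obs:slack}(ii), every vertex $v$ of $W'$ satisfies $|X(v-s_0)|\le12\Lambda_0$ and $|(v-s_0)^\perp|=O(\sqrt\eps\,\Lambda_0/\gamma)$. By~\eqref{eq:T}, its hub lies in $T(s_0)$. Thus $H$ contains every edge between the hubs of vertices of $W'$.

Let $p$ and $q$ be the endpoints of $W'$. All edges of $W'$ have weight at most $\gamma\,\wts(W')$. So $W'$ has vertices $v$ and $v'$ whose distances along $W'$ from $p$ and from $q$, respectively, lie in $[\gamma\,\wts(W'),2\gamma\,\wts(W')]$. Each segment of the path $(p,v,v',q)$ has length at least
\[
\gamma\,\wts(W')-\sigma_u(W')\ge(\gamma-\eps/\gamma)\,\wts(W')\ge\gamma\Lambda_0/2.
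\]
Move $v$ and $v'$ to their hubs. Each segment changes by a $4\gamma^8\Lambda_0$-small vector. By Lemma~\ref{lem:perturb}, with $\zeta=3\gamma^{7/2}$, the weight of the path grows by at most
\[
4\zeta\,(81\eta_0/\gamma^2+3\eta_0)=O(\gamma)\,\eps\,\wts(W').
\]
The middle segment is now an edge of $H$. The two outer segments have length at most $3\gamma\,\wts(W')<L$, so their endpoints have stretch at most $1+2\eps$. Altogether,
\[
\dist_H(p,q)\le\big(1+O(\gamma)\,\eps\big)\,\wts(W')\le(1+\delta\eps/4)\,\wts(W').
\]
Hence $W'$ is cheap, a contradiction.
\end{proof}

The repairs of both kinds thus number at most $\Gamma|E(G)|$, and their scales sum to at most $\Gamma\,\wts(G)$.
\end{proof}

\paragraph{Running time.}
At most $\binom n2$ frames are used. In each frame, a grid and a budget give at most $n^2$ links, and only the cells at the levels of these links and at level $h_0$ are needed. Each pair has at most $\Gamma$ routes. The linear programs therefore have polynomial size, and their coefficients lie in $\{0,\pm1\}$. The hitting sets require bipartite matchings, and the second phase requires one shortest-path computation per pair. For fixed $d$ and $\delta$, the total time is polynomial in $n$. This completes the proof of Theorem~\ref{thm:two}.

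\end{document}
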